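\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Eigenvalue gaps for the Cauchy process\\ by adding two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Let $D\subset\Rd$ be a bounded convex domain which is symmetric in the hyperplane $x_1=0$ and has width $2L$ in the $x_1$--direction. Ba\~nuelos and Kulczycki bounded from below the gap $\lambda_*-\lambda_1$ between the lowest antisymmetric eigenvalue and the first eigenvalue of the Cauchy process killed outside $D$. We give a short proof of their theorem, with the same constants, through the stronger inequality $\lambda_*^2-\lambda_1^2\ge \pi^2/(4L^2)$. An antisymmetric function on $D$ is turned into a function of equal norm and energy on the product of $D$ and a disk, and the Cauchy--Schwarz inequality is applied to its Fourier transform.}

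\smallskip
\centerline{\bf Contents}
\begin{itemize}
\item[\S1.] {\sl Introduction}
\item[\S2.] {\sl Variational formulas}
\item[\S3.] {\sl Inequalities for products and balls}
\item[\S4.] {\sl Proof of Theorems \ref{main} and \ref{squares}}
\item[\S5.] {\sl Concluding Remarks}
\end{itemize}
\end{abstract}

\section{Introduction}

For the Dirichlet Laplacian in a convex domain of diameter $\delta$, the first two eigenvalues differ by at least $3\pi^2/\delta^2$. This was conjectured by van den Berg \cite{vdB} and proved by Andrews and Clutterbuck \cite{AC}. Their proof, like the earlier estimate of \cite{SWYY}, depends on log--concavity of the ground state. For symmetric stable processes that tool is unavailable: De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} have shown that log--concavity fails in thin ellipsoids. This paper concerns a gap estimate for the Cauchy process due to Ba\~nuelos and Kulczycki \cite{BK2}. We show that it follows from a few lines of Fourier analysis, with no information on the shape of the ground state.

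Let $X_t$ be the Cauchy process in $\R^n$, normalized by $E_0e^{i\xi\cdot X_t}=e^{-t|\xi|}$. For a bounded Lipschitz domain $U\subset\R^n$, write $\tau_U$ for the exit time and
$$
P_t^Uf(x)=E_x\big(f(X_t);\ \tau_U>t\big)
$$
for the killed semigroup. There is an orthonormal basis $\{\varphi_k\}$ of $L^2(U)$ with $P_t^U\varphi_k=e^{-\lambda_kt}\varphi_k$, $0<\lambda_1<\lambda_2\le\dots$ and $\varphi_1>0$; see \cite{BK1}. We write $\lambda_1(U)$ when the domain needs to be displayed. Functions on $U$ are always extended by zero.

Points of $\Rd$ are written $x=(x_1,y)$ with $y\in\R^{d-1}$; for $d=1$ the variable $y$ is absent. We call a domain $D\subset\Rd$ {\it symmetric} if $(x_1,y)\in D$ implies $(-x_1,y)\in D$. (In \cite{BK2} this is called symmetry relative to the $x_1$--axis.) A function $f$ is {\it antisymmetric} if $f(-x_1,y)=-f(x_1,y)$. For symmetric $D$, let $\lambda_*$ be the smallest eigenvalue having an antisymmetric eigenfunction $\varphi_*$, and put
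$$
L=\sup\{x_1:\ x\in D\}.
$$
By \cite[Theorem 4.3]{BK1}, $\varphi_*$ is unique up to a factor and has one sign in $D\cap\{x_1>0\}$, so this is the $\lambda_*$ of \cite{BK2}. Our proof uses only that $\varphi_*$ is an antisymmetric eigenfunction.

The following is the main theorem of \cite{BK2}.

\begin{thm}[Ba\~nuelos--Kulczycki]\label{main}
If $D\subset\Rd$ is a bounded, convex, symmetric Lipschitz domain of inradius $1$, then
$$
\lambda_*-\lambda_1\ge\min\left(\frac{C_d}{L^2},\,C_d'\right),
$$
where
$$
C_d=\frac{\pi^2(d+1)}{2\pi d(d+2)+4(d+1)},\qquad C_d'=\frac{4C_d}{\pi^2}.
$$
\end{thm}

We deduce it from an inequality in which neither the dimension nor the inradius appears. Say that $D$ is {\it convex in $x_1$} if every line parallel to the $x_1$--axis meets $D$ in an interval or not at all.

\begin{thm}\label{squares}
If $D\subset\Rd$ is a bounded symmetric Lipschitz domain which is convex in $x_1$, then
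\begin{equation}\label{eq:squares}
\lambda_*^2\ge\lambda_1^2+\frac{\pi^2}{4L^2}.
\end{equation}
\end{thm}

It also follows that the minimum in Theorem \ref{main} can be dropped.

\begin{cor}\label{cor}
If $D$ is as in Theorem \ref{squares} and has inradius $r_D$, then $\lambda_*-\lambda_1\ge C_d\,r_D/L^2$.
\end{cor}

The proof in \cite{BK2} has two parts. One is a variational formula for the gap, derived from the mixed Steklov problem of \cite{BK1}. The other is a Poincar\'e inequality with weight $\varphi_1^2$, obtained from the Brascamp--Lieb theorem, the Payne--Weinberger inequality, subordination and intrinsic ultracontractivity. Later work has dealt mostly with $\lambda_2-\lambda_1$. Planar convex domains with two axes of symmetry are treated in \cite{BK3} and, for stable processes, by Dyda and Kulczycki \cite{DK}, whose variational formula needs no Steklov extension. Kwa\'snicki \cite{Kw} gave a bound of order $\lambda_1^{-d}\delta^{-d-1}$ for the Cauchy process in any bounded open set of diameter $\delta$, and Chen \cite{Ch} found sharp asymptotics for thin planar convex domains. We are not aware of an earlier second proof of Theorem \ref{main} in all dimensions.

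Our argument uses none of the ingredients of \cite{BK2} listed above. Besides the Fourier description of the Dirichlet form, the only result it quotes is Getoor's formula \cite{G} for the mean exit time from a ball. That formula also underlies the constants of \cite{BK2}.

The starting point is classical: odd functions on $\R$ correspond to radial functions on $\R^3$, and the correspondence respects the Fourier transform. This is a case of Bochner's relation \cite[p.~72]{St}. The closest earlier uses of it are by Dyda \cite{Dy}, who proved that $\lambda_*$ for the unit ball of $\Rd$ equals $\lambda_1$ for the unit ball of $\R^{d+2}$, and by Dipierro, Kwa\'snicki, Thompson and Valdinoci \cite{DKTV}, who applied the very transformation of Lemma \ref{lift} below to Harnack inequalities. What we add is the observation that the transformed domain lies in the product of $D$ itself and a disk of radius $L$. The first factor contributes $\lambda_1^2$ to \eqref{eq:squares}, and the second contributes $\pi^2/(4L^2)$.

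In \S2 we recall the Rayleigh principle and pass from $\Rd$ to $\R^{d+2}$. In \S3 we prove two elementary estimates, one for products and one for balls. These are combined in \S4. Other stable processes and the limits of the method are discussed in \S5.

\section{Variational formulas}

We use the unitary Fourier transform $\widehat f(\xi)=(2\pi)^{-n/2}\int_{\R^n}e^{-ix\cdot\xi}f(x)\,dx$. In every dimension $n$, for real $f\in L^2(\R^n)$, we set
$$
\E(f)=\int_{\R^n}|\xi|\,|\widehat f(\xi)|^2\,d\xi\in[0,\infty].
$$
For a bounded Lipschitz domain $U$, the Dirichlet form of $P_t^U$ is the restriction of $\E$ to the functions of finite energy that vanish a.e.\ outside $U$ (see \cite[\S4.4]{FOT} and \cite[Theorem 3.29]{McL}). Thus $\E(\varphi)=\lambda\|\varphi\|_2^2$ for an eigenfunction $\varphi$ with eigenvalue $\lambda$, and
\begin{equation}\label{rayleigh}
\E(f)\ge\lambda_1(U)\,\|f\|_2^2\qquad\text{if $f\in L^2(\R^n)$ vanishes a.e.\ outside $U$.}
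\end{equation}
In particular, $\lambda_1(U)$ does not increase when $U$ is enlarged, and $\lambda_1(rU)=\lambda_1(U)/r$.

The next lemma is the case of Bochner's relation that we need; compare \cite[\S3]{DKTV}.

\begin{lem}\label{lift}
Let $f\in L^2(\Rd)$ be antisymmetric with bounded support. Define a function on $\R^{d+2}$ by
\begin{equation}\label{F}
F(z,y)=\frac{f(|z|,y)}{\sqrt{2\pi}\,|z|},\qquad z\in\R^3\setminus\{0\},\quad y\in\R^{d-1}.
\end{equation}
Then $\|F\|_2=\|f\|_2$ and $\E(F)=\E(f)$.
\end{lem}

\begin{proof}
If $h\ge0$ on $\Rd$ is even in its first variable, polar coordinates in $\R^3$ give
\begin{equation}\label{polar}
\int_{\R^{d-1}}\int_{\R^3}\frac{h(|z|,y)}{2\pi|z|^2}\,dz\,dy=\int_{\Rd}h(x)\,dx.
\end{equation}
Taking $h=f^2$ we get $\|F\|_2=\|f\|_2$. Since $F$ has bounded support, it is also integrable.

The mean of $e^{-iz\cdot\zeta}$ over the sphere $|z|=r$ in $\R^3$ is $\sin(r|\zeta|)/(r|\zeta|)$. As $f(\cdot,y)$ is odd, for $\zeta\ne0$ and a.e.\ $y$ we obtain
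\begin{align*}
\int_{\R^3}e^{-iz\cdot\zeta}\,\frac{f(|z|,y)}{|z|}\,dz
&=\frac{4\pi}{|\zeta|}\int_0^\infty f(r,y)\sin(r|\zeta|)\,dr\\
&=\frac{2\pi i}{|\zeta|}\int_{\R}e^{-ir|\zeta|}f(r,y)\,dr.
\end{align*}
Transforming in $y$ as well, we find
$$
\widehat F(\zeta,\omega)=i\,\frac{\widehat f(|\zeta|,\omega)}{\sqrt{2\pi}\,|\zeta|}.
$$
The vectors $(\zeta,\omega)\in\R^{d+2}$ and $(|\zeta|,\omega)\in\Rd$ have the same length. Hence \eqref{polar} with $h(\xi)=|\xi|\,|\widehat f(\xi)|^2$ gives $\E(F)=\E(f)$.
\end{proof}

\section{Inequalities for products and balls}

The Cauchy process does not split into independent components on a product domain, but one half of the usual separation of variables survives. The proof uses two familiar devices, slicing and convexity on the Fourier side; for related arguments see \cite{AFM} and \cite[Appendix]{KLS}.

\begin{lem}\label{product}
Let $U\subset\R^m$ and $V\subset\R^n$ be bounded Lipschitz domains. If $F$ vanishes a.e.\ outside $U\times V$ and $\|F\|_2=1$, then
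$$
\E(F)^2\ge\lambda_1(U)^2+\lambda_1(V)^2.
$$
\end{lem}

\begin{proof}
Put $a=\lambda_1(U)$, $b=\lambda_1(V)$, and let $(\xi,\eta)$ be dual to $(x,w)\in\R^m\times\R^n$. By Plancherel's theorem in $w$, and \eqref{rayleigh} applied to the slices $F(\cdot,w)$,
$$
\iint|\xi|\,|\widehat F|^2\,d\xi\,d\eta=\int_{\R^n}\E\big(F(\cdot,w)\big)\,dw\ge a.
$$
In the same way, $\iint|\eta|\,|\widehat F|^2\,d\xi\,d\eta\ge b$. The Cauchy--Schwarz inequality in $\R^2$ now yields
$$
a^2+b^2\le\iint\big(a|\xi|+b|\eta|\big)|\widehat F|^2\,d\xi\,d\eta\le\sqrt{a^2+b^2}\;\E(F).\qedhere
$$
\end{proof}

Let $B^n$ be the unit ball of $\R^n$. Getoor's formula \cite{G} (see also \cite{Dy}) states that
\begin{equation}\label{getoor}
E_x\tau_{B^n}=\frac{\sqrt{1-|x|^2}}{\gamma_n},\quad x\in B^n,\qquad\text{where }\gamma_n=\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}.
\end{equation}
It gives the following known bounds (see \cite[Corollary 2.2]{BK1}), whose standard proof we include.

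\begin{lem}\label{ball}
We have
$$
\gamma_n\le\lambda_1(B^n)\le K_n:=\frac{\pi n(n+2)}{4(n+1)}.
$$
In particular, $\lambda_1(B^2)\ge\gamma_2=\pi/2$.
\end{lem}

\begin{proof}
In this proof $\lambda_k$, $\varphi_k$ and all integrals in $x$ refer to $B^n$. Let $s(x)=E_x\tau_{B^n}=\int_0^\infty P_t^{B^n}1(x)\,dt$ and $c_k=\int\varphi_k$, so that $\int s\varphi_k=c_k/\lambda_k$. Since $\varphi_1>0$ and $s\le1/\gamma_n$, the case $k=1$ gives $\lambda_1\ge\gamma_n$. By Parseval's identity,
$$
\lambda_1\int s^2=\lambda_1\sum_k\frac{c_k^2}{\lambda_k^2}\le\sum_k\frac{c_k^2}{\lambda_k}=\int s.
$$
Evaluating the integrals by \eqref{getoor}, with $\mathrm B$ the beta function, we get
$$
\lambda_1\le\gamma_n\,\frac{\mathrm B(\frac n2,\frac32)}{\mathrm B(\frac n2,2)}
=\frac\pi2\cdot\frac{\frac n2(\frac n2+1)}{\frac{n+1}2}=K_n.\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{squares}}

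\begin{proof}[Proof of Theorem \ref{squares}]
Normalize $\|\varphi_*\|_2=1$ and define $F$ by \eqref{F} with $f=\varphi_*$. By Lemma \ref{lift}, $\|F\|_2=1$ and $\E(F)=\lambda_*$.

Suppose that $F(z,y)\ne0$, where $z=(z_1,z_2,z_3)$. Then both points $(\pm|z|,y)$ lie in $D$. The point $(z_1,y)$ is on the segment joining them, so
$$
(z_1,y)\in D\qquad\text{and}\qquad|(z_2,z_3)|\le|z|<L.
$$
Thus, after a permutation of coordinates, which preserves $\E$, the function $F$ vanishes a.e.\ outside $D\times LB^2$. Lemmas \ref{product} and \ref{ball} give
$$
\lambda_*^2=\E(F)^2\ge\lambda_1(D)^2+\frac{\lambda_1(B^2)^2}{L^2}\ge\lambda_1^2+\frac{\pi^2}{4L^2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The constants can be written as
$$
C_d=\frac{\pi^2}{4(2K_d+1)},\qquad C_d'=\frac1{2K_d+1}.
$$
Since $D$ contains a unit ball, Lemma \ref{ball} shows that $\lambda_1\le K_d$. By Theorem \ref{squares}, the gap $g=\lambda_*-\lambda_1$ is positive and
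$$
g\,(g+2K_d)\ge g\,(g+2\lambda_1)=\lambda_*^2-\lambda_1^2\ge\frac{\pi^2}{4L^2}.
$$
If $g\le1$, this gives $g\ge C_d/L^2$. Otherwise $g>1>C_d'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By scaling we may take $r_D=1$, and then $L\ge1$. The preceding proof used convexity only through Theorem \ref{squares}, so either $g\ge C_d/L^2$ or $g>1$. The second case is contained in the first, because $C_d\le C_1=\pi^2/(3\pi+4)<1$.
\end{proof}

\section{Concluding Remarks}

\begin{rem}
The method applies to the symmetric stable process of any index $0<\alpha<2$, for which the weight $|\xi|$ in $\E$ becomes $|\xi|^\alpha$. Lemma \ref{lift} is unchanged. In Lemma \ref{product}, the new weight $(|\xi|^2+|\eta|^2)^{\alpha/2}$ is the $\ell^{2/\alpha}$ norm of $(|\xi|^\alpha,|\eta|^\alpha)$. Jensen's inequality for this norm and the probability measure $|\widehat F|^2\,d\xi\,d\eta$ replaces the last step. For $D$ as in Theorem \ref{squares} we obtain
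$$
\lambda_*^{2/\alpha}\ge\lambda_1^{2/\alpha}+\frac{\lambda_1(B^2)^{2/\alpha}}{L^2},
$$
where all eigenvalues are those of the $\alpha$--stable process.
\end{rem}

\begin{rem}
It is better to use \eqref{eq:squares} directly when a numerical bound is wanted. The function $t\mapsto\sqrt{t^2+c}-t$ decreases for $c>0$, and $\lambda_1\le K_d/r_D$. Hence
$$
\lambda_*-\lambda_1\ge\sqrt{\frac{K_d^2}{r_D^2}+\frac{\pi^2}{4L^2}}-\frac{K_d}{r_D}.
$$
For a disk of radius $r$ the right side equals $\pi/(6r)$, compared with the bound $1/(6r)$ stated in \cite{BK2}.
\end{rem}

\begin{rem}
Like Theorem \ref{main}, our results concern $\lambda_*$, and they bound $\lambda_2-\lambda_1$ only when $\lambda_2=\lambda_*$. They also miss a logarithm for long rectangles $(-L,L)\times(-1,1)$, where the true order of the gap is $L^{-2}\log(1+L)$; see \cite{BK3}, \cite{DK} and \cite{Ch}.
\end{rem}

\end{document}
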